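\documentclass[amsmath,amssymb,prl,twocolumn]{revtex4}
\usepackage{times}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wR}{\omega_{\mathbb{R}}}
\newcommand{\wC}{\omega_{\mathbb{C}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Ruling out real-valued quantum theory by the largest possible margin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real-valued quantum theory can be distinguished from standard quantum theory in networks with independent sources. For entanglement swapping, the best known tests have a complex-to-real ratio approaching $\pi/2$. How far apart can the two theories be in an arbitrary game? Here we answer this question for every number $N$ of sources. We construct explicit games that complex players win with certainty using $O(\log(N/\epsilon))$ EPR pairs per source, while real players of any dimension win with probability at most $2^{1-N}+\epsilon$. This is optimal, since real players can always keep a fraction $2^{1-N}$ of the complex winning probability. The supremum of the ratio is therefore $2^{N-1}$. For entanglement swapping it is $2$, even with a fixed Bell-state measurement. The games also give the exact thresholds of white-noise visibility and detection efficiency for ruling out the real formalism in star networks.
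\end{abstract}

\maketitle

A rival theory is best excluded by an experiment in which it fails badly. Quantum theory over the real numbers is an unusually persistent rival. It reproduces every experiment on a single system \cite{stueckelberg} and every Bell test with a single source \cite{mckague}. One attaches a flag qubit to each of the $k$ emitted systems and replaces the state $\rho$ and each local measurement operator $A$ by the real matrices
\begin{equation}
\begin{split}
\tilde\rho&=(\rho\otimes\pi_+^{\otimes k}+\rho^*\otimes\pi_-^{\otimes k})/2,\\
\tilde A&=A\otimes\pi_++A^*\otimes\pi_-,
\end{split}
\label{flag}
\end{equation}
where $\pi_\pm=(1\pm Y)/2$ and $X,Y,Z$ are the Pauli matrices. The simulation needs all flags to agree, which independent sources cannot guarantee. Following Ref.~\cite{renou}, we define a real strategy in a network by four rules:
\begin{itemize}
\item[(1)] Each source emits a real density matrix, of arbitrary finite dimension.
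\item[(2)] Different sources are combined by the tensor product.
\item[(3)] Each party applies a real positive operator-valued measure (POVM) that depends only on its own question.
\item[(4)] All sources and parties may share classical randomness that is independent of the questions.
\end{itemize}
Complex strategies obey the same rules with complex matrices.

Renou et al.\ separated the two theories with a game based on entanglement swapping, whose score reaches $6\sqrt2$ for complex strategies and at most $7.66$ for real ones \cite{renou}. Chen et al.\ observed a score of $8.09(1)$ with superconducting qubits \cite{chen}, and photonic tests were also carried out \cite{li,wu}. Batle et al.\ raised the complex-to-real ratio to $\sqrt{3/2}$ \cite{batle25}. Sarkar et al.\ obtained a ratio $N-1$ with $N$ sources, under additional constraints on the statistics \cite{sarkar}. The strongest results known to us are the recent ones of Batle et al.\ \cite{batle26}. For correlation tests with two sources and binary outer outcomes, they proved that the supremum of the ratio is $\pi/2$. For $N$ sources they constructed ratios growing as $(3/2)^{N/4}$, and showed that binary full-correlation tests on a star cannot exceed $(\pi/2)^{N-1}$.

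In this work we pass these limits by allowing many outcomes, and we find the largest separation that any game can give. Let $\wC$ and $\wR$ be the optimal complex and real winning probabilities. We prove that for every $N\ge2$,
\begin{equation}
\sup_{\text{games with $N$ sources}}\ \frac{\wC}{\wR}=2^{N-1}.
\label{sup}
\end{equation}
A ratio of general scores can be inflated by subtracting a constant, but a ratio of winning probabilities cannot. The improvement also appears in the noise threshold (Table~\ref{tab}), which does not depend on how a score is normalized.

\begin{table}[b]
\caption{Real bound divided by the complex optimum for two sources. With white noise of visibility $v$ on each source, this is also the threshold that $v^2$ must exceed. Arrows denote limits of families.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lc}
Test & Ratio\\
\hline
Original game and bound \cite{renou,chen} & $0.903$\\
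Original game, exact bound \cite{batle26} & $\sqrt{2/3}\approx0.816$\\
Best binary correlation tests \cite{batle26} & $\to2/\pi\approx0.637$\\
This work (optimal) & $\to1/2$
\end{tabular}
\end{ruledtabular}
\end{table}

The games are played on a star. Source $j=1,\dots,N$ sends one system to outer party $j$ and one to a central party, Bob. For $N=2$ this is entanglement swapping between Alice and Charlie.

We start from a \emph{basic game}, which combines Mermin's parity checks \cite{mermin1} with the relabelling of settings used in Ref.~\cite{batle25}. Bob receives uniformly random signs $s=(s_1,\dots,s_N)$ and returns signs $b=(b_0,\dots,b_N)$. Outer party $j$ receives a letter $q_j\in\{X,Y,Z\}$ and returns a sign $a_j$. The referee chooses one of two tests, unknown to Bob.

With probability $1/3$, every outer party has the nominal letter $Z$, and the players pass if
\begin{equation}
a_1b_1=a_2b_2=\dots=a_Nb_N.
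\label{testZ}
\end{equation}
With probability $2/3$, the referee draws $S$ uniformly from the $2^{N-1}$ subsets of $\{1,\dots,N\}$ of even size. The nominal letter is $Y$ inside $S$ and $X$ outside, and the players pass if
\begin{equation}
\prod_{j=1}^Na_j=(-1)^{|S|/2}\,b_0\prod_{j\in S}s_jb_j.
\label{testXY}
\end{equation}
The letter $q_j$ actually sent is the nominal one, except that $X$ and $Z$ are exchanged when $s_j=-1$.

Complex players always pass. Each source emits an Einstein-Podolsky-Rosen (EPR) pair, and party $j$ measures the Pauli matrix $q_j$. Bob applies a Hadamard gate to his $j$th qubit if $s_j=-1$. He then measures $X^{\otimes N}$ to obtain $b_0$ and $Z_1Z_j$ to obtain $b_j$. Equation~(\ref{testZ}) is immediate. Equation~(\ref{testXY}) holds because $Y=iXZ$, the Hadamard gate reverses $Y$, and $|S|$ is even.

The \emph{full game} hides $m$ copies of the basic game in $n=3m$ qubits. A \emph{context} is a maximal set of commuting Hermitian $n$-qubit Pauli operators, signs included. The referee draws signs $s^t$ and tests independently for the copies $t=1,\dots,m$, which fixes letters $q_j^t$. The referee also draws independent uniform $n$-qubit Clifford unitaries $U_1,\dots,U_N$ and sets
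\begin{equation*}
Q_j^t=U_j\,(q_j^t\text{ acting on qubit }t)\,U_j^\dagger .
\end{equation*}
Party $j$ receives only a context $L_j$, drawn uniformly from those containing $Q_j^1,\dots,Q_j^m$. It answers with one of the $2^n$ joint eigenvalue assignments $\alpha_j$ of $L_j$, or reports that its detector did not click. Bob receives all $U_j$ and all $s^t$, and answers $b^1,\dots,b^m$. The players win if all outer parties click and every copy is passed with $a_j^t=\alpha_j(Q_j^t)$. Each party gets one question and gives one answer, so this is an ordinary Bell test.

In complex quantum theory, let each source emit $n$ EPR pairs and let party $j$ measure $L_j$. Bob applies $U_j^T$ to his $j$th register, which has the same effect as applying $U_j$ to the outer register. He then plays copy $t$ on the $t$th qubits of his registers. Hence $\wC=1$. Our main result is that every real strategy obeys
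\begin{equation}
\begin{split}
P_{\rm win}\le{}&\Big[2^{1-N}+(1-2^{1-N})\Big(\frac{11}{12}\Big)^{m}\Big]P_{\rm click}\\
&+4N\,2^{-m/2},
\end{split}
\label{main}
\end{equation}
where $P_{\rm click}\le1$ is the probability that all outer parties click. For $N=2$ this gives $\wR<0.621<2/\pi$ at $m=18$, and $\wR<0.51$ at $m=46$.

We prove Eq.~(\ref{main}) in three steps. The inequality is linear, so we may fix the shared randomness. We may also give Bob real purifications of the sources. The state is then a product $\psi=\bigotimes_j\psi_j$ of real unit vectors.

First, we bound the basic game when Bob may decline to answer. Take any product $\xi=\bigotimes_j\xi_j$ of real vectors, not necessarily normalized, any real binary POVMs for the outer parties, and operators $B_{b|s}\ge0$ for Bob with $\sum_bB_{b|s}\le1$. Let $P_{\rm ans}$ be the Born weight with which Bob answers, and $P_{\rm pass}$ the weight with which he answers and the players pass, both averaged over the questions. We claim that
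\begin{equation}
P_{\rm pass}\le\frac{11}{12}P_{\rm ans}+\frac{2^{1-N}}{12}\|\xi\|^2 .
\label{basic}
\end{equation}

By a real Naimark dilation, the outer observables may be taken to be reflections, that is, real symmetric matrices squaring to one. Let $\hat X_j,\hat Y_j,\hat Z_j$ be the reflections that party $j$ measures for the three nominal letters. They depend on $s_j$ only through the exchange of $\hat X_j$ and $\hat Z_j$. For fixed $s$ and $b$, define the reflections
\begin{align*}
F_S&=\prod_{j\in S}b_j\hat Z_j,\\
G_S&=(-1)^{|S|/2}b_0\prod_{j\in S}s_jb_j\hat Y_j\prod_{j\notin S}\hat X_j .
\end{align*}
The average $\E_SF_S$ over even subsets is the projector onto the event~(\ref{testZ}), and $(1+G_S)/2$ is the projector onto the event~(\ref{testXY}). The operator $\Pi$ whose expectation is the probability of passing therefore satisfies $1-\Pi=\frac13\E_S(2-F_S-G_S)$. With $W_j=s_j\hat X_j\hat Y_j\hat Z_j$, the orthogonal matrix
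\begin{equation*}
\Omega_S=G_\emptyset G_SF_S=(-1)^{|S|/2}\prod_{j\in S}W_j
\end{equation*}
does not depend on $b$. Put $R=\E_S\Omega_S$ and $K=\E_SG_SF_S=G_\emptyset R$. Using $(1-K)^T(1-K)\ge0$, we find
\begin{align*}
1-R^TR&=1-K^TK\le2-K-K^T\\
&=\E_S(F_S-G_S)^2\\
&\le2\,\E_S\big[(1-F_S)^2+(1-G_S)^2\big]=12(1-\Pi).
\end{align*}
Thus $\Pi\le\frac{11}{12}+\frac1{12}R^TR$. Tensoring with $B_{b|s}$, summing over $b$ and averaging over $s$ gives
\begin{equation*}
P_{\rm pass}\le\tfrac{11}{12}P_{\rm ans}+\tfrac1{12}\,\E_{S,S'}\E_s\langle\xi|\Omega_{S'}^T\Omega_S|\xi\rangle .
\end{equation*}
The last expectation factorizes over the sources. Flipping $s_j$ reverses both the order and the sign of the product $W_j$, and so turns it into $-W_j^T$. A real vector gives $W_j$ and $W_j^T$ the same expectation value, so both vanish on averaging over $s_j$. This reversal symmetry is also the origin of the bounds in Refs.~\cite{renou,batle25}. If $S\ne S'$, some $j$ lies in exactly one of the two sets and the term is zero. The case $S=S'$ has probability $2^{1-N}$ and contributes $\|\xi\|^2$. This proves Eq.~(\ref{basic}).

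Next, we show that an outer party can hardly use its letter in one copy to choose its answers in earlier copies. Hiding questions among dummy ones is an idea of Feige and Kilian \cite{fk}, extended to entangled players by Kempe and Vidick \cite{kv}, and random subspaces play a related role in Refs.~\cite{ikw,dm}. Let $\bQ$ be a list of $t\le n-2$ independent commuting Pauli operators. Let $Q$ be uniform among the Pauli operators that extend it to such a list of length $t+1$. For any vector-valued function $f$ of contexts with $\|f(L)\|\le1$,
\begin{equation}
\E_Q\big\|\E_{L\supset\bQ Q}f(L)-\E_{L\supset\bQ}f(L)\big\|^2\le2^{1+t-n},
\label{hide}
\end{equation}
and the difference inside the norm has mean zero. The proof is an eigenvalue calculation, given in Part A of the Supplemental Material.

Consider one outer party, drop its index $j$, and let $\bQ=(Q^1,\dots,Q^t)$ with $0\le t<m$. For $\ba\in\{\pm1\}^t$ and $L\supset\bQ$, let $A_{\ba|L}$ be the sum of its POVM elements for the answers with $\alpha(\bQ)=\ba$. Let $A_{\ba|\bQ}=\E_{L\supset\bQ}A_{\ba|L}$. Write $Q_q$, with $q\in\{X,Y,Z\}$, for the three candidates for $Q^{t+1}$, and define
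\begin{align*}
\Delta_{\ba,q}&=A_{\ba+|\bQ Q_q}+A_{\ba-|\bQ Q_q}-A_{\ba|\bQ},\\
M_\ba&=A_{\ba|\bQ}+\sum_q(\Delta_{\ba,q})_+ ,
\end{align*}
where $\Delta_+=(|\Delta|+\Delta)/2$. The real matrix $M_\ba$ dominates $A_{\ba+|\bQ Q_q}+A_{\ba-|\bQ Q_q}$ for all three letters. Hence there are real binary POVMs $E^\ba_{\pm|q}$ with
\begin{equation}
A_{\ba\pm|\bQ Q_q}\le M_\ba^{1/2}E^\ba_{\pm|q}M_\ba^{1/2}.
\label{dom}
\end{equation}
Explicitly, take $E^\ba_{+|q}=M_\ba^{-1/2}A_{\ba+|\bQ Q_q}M_\ba^{-1/2}$, with the inverse on the support, and $E^\ba_{-|q}=1-E^\ba_{+|q}$.

The weight added by $M_\ba$ is small. For fixed letters and uniform $U$, each $Q_q$ is a uniform extension of $\bQ$. Apply Eq.~(\ref{hide}) to $f(L)=\bigoplus_\ba A_{\ba|L}\psi$, whose norm is at most one because $\sum_\ba A_{\ba|L}^2\le1$. This gives $\E_U\sum_\ba\|\Delta_{\ba,q}\psi\|^2\le2^{1+t-n}$ and $\E_U\langle\Delta_{\ba,q}\rangle=0$, where brackets denote expectation values in $\psi$. Since $\langle|\Delta|\rangle\le\|\Delta\psi\|$, the Cauchy-Schwarz inequality over the $2^t$ values of $\ba$ yields
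\begin{equation}
\E_U\sum_\ba\langle M_\ba-A_{\ba|\bQ}\rangle\le\tfrac32\sqrt{2^t\,2^{1+t-n}}=:\delta_t .
\label{excess}
\end{equation}
Moreover, for any fixed letters, a uniform context containing the random list $\bQ$ is a uniform context. So $\E_U\sum_\ba\langle A_{\ba|\bQ}\rangle$ is the party's click probability $\eta_j$, for every $t$. The $U_j$ are independent, and therefore $P_{\rm click}=\prod_j\eta_j$.

Finally, we add the copies one at a time, conditioning on earlier successes as in proofs of parallel repetition \cite{raz}. For $0\le t\le m$ let
\begin{equation*}
p_t=\E\sum_{\ba_1,\dots,\ba_N}\Big\langle\bigotimes_jA^{(j)}_{\ba_j|\bQ_j}\otimes B_{\ba_1\dots\ba_N}\Big\rangle .
\end{equation*}
Here the lists have length $t$, and the average is over all Clifford unitaries, signs and tests. The operator $B_{\ba_1\dots\ba_N}\le1$ is the sum of Bob's POVM elements for those answers that pass copies $1,\dots,t$ together with $\ba_1,\dots,\ba_N$. Then $p_0=P_{\rm click}$ and $p_m=P_{\rm win}$.

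To compare $p_{t+1}$ with $p_t$, fix all $U_j$, the tests of copies $1,\dots,t$, and all signs except $s^{t+1}$. Tests of copies after $t+1$ enter neither quantity, so the remaining randomness is that of one basic game. For each $(\ba_1,\dots,\ba_N)$, consider the following strategy for it. The sources emit $\xi_j=(M^{(j)}_{\ba_j})^{1/2}\psi_j$, and the outer parties use the POVMs of Eq.~(\ref{dom}). These vectors and POVMs are real and do not depend on $s^{t+1}$ or on the new test. Bob makes his original measurement, answers $b^{t+1}$ if the first $t$ copies are passed, and declines otherwise. Equation~(\ref{basic}) applies to this strategy.

We now sum Eq.~(\ref{basic}) over $(\ba_1,\dots,\ba_N)$ and average over the fixed variables. By Eq.~(\ref{dom}), the total of $P_{\rm pass}$ is at least $p_{t+1}$. Write the total of $\|\xi\|^2$ as $P_{\rm click}+\epsilon_t$. By Eq.~(\ref{excess}) and the independence of the $U_j$,
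\begin{equation*}
0\le\epsilon_t\le\prod_j(\eta_j+\delta_t)-\prod_j\eta_j\le e^{N\delta_t}-1 .
\end{equation*}
The total of $P_{\rm ans}$ is at most $p_t+\epsilon_t$, because $\bigotimes_jM^{(j)}_{\ba_j}-\bigotimes_jA^{(j)}_{\ba_j|\bQ_j}$ is positive and $B_{\ba_1\dots\ba_N}\le1$. Therefore
\begin{equation}
p_{t+1}\le\frac{11}{12}\,p_t+\frac{2^{1-N}}{12}P_{\rm click}+\epsilon_t .
\label{rec}
\end{equation}
Iteration gives the first term of Eq.~(\ref{main}), with an error of at most $\sum_{t<m}\epsilon_t\le e^z-1$, where $z=N\sum_{t<m}\delta_t<(3/\sqrt2)N2^{-m/2}$. If $4N2^{-m/2}\ge1$, Eq.~(\ref{main}) is trivial. Otherwise $z<1$, and $e^z-1\le(e-1)z<4N2^{-m/2}$. This completes the proof.

Having established the bound, we show that no game does better. This direction follows directly from the flag construction \cite{mckague,weilenmann}. Given a complex strategy in any network with $N$ sources, let each source use Eq.~(\ref{flag}) on its own, and let each party follow the flag from one of its sources. With probability $2^{1-N}$ all flags agree and the complex statistics are reproduced. Thus $\wR\ge2^{1-N}\wC$ for every game. Together with Eq.~(\ref{main}) for $m\to\infty$, this proves Eq.~(\ref{sup}).

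For two sources we can say more. The number of EPR pairs has the optimal order, since any game that can be won with certainty using $n$ pairs per source has $\wR\ge\frac12+\frac1{2^n+1}$ (Part B). Bob's question can also be removed. Part C gives games with $\wC=1$ and $\wR\to1/2$ in which he only performs fixed Bell-state measurements, as in Ref.~\cite{chen}.

The games also determine how much noise a test on the star can tolerate. Suppose that each system arriving at Bob is independently replaced by the maximally mixed state with probability $1-v$. Suppose also that Bob's detector works with probability $\eta_B$ and each outer detector with probability $\eta>0$, all independently. Then some complex experiment with these imperfections has no real model if and only if
\begin{equation}
\eta_B\,v^N>2^{1-N}.
\label{threshold}
\end{equation}
For sufficiency, let Bob answer arbitrarily when his detector fails. Our complex strategy then has $P_{\rm click}=\eta^N$ and $P_{\rm win}\ge\eta_Bv^N\eta^N$, which violates Eq.~(\ref{main}) for large $m$ without a fair-sampling assumption. For necessity, Part B constructs a real model of the whole distribution. In entanglement swapping, the critical visibility is therefore $1/\sqrt2$ when $\eta_B=1$, and Bob's critical efficiency is $1/2$ when $v=1$. Any nonzero outer efficiency suffices, as in high-dimensional tests of local realism \cite{massar}.

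These results are analytical, and we have not optimized the constants. Our bound passes $2/\pi$ only with about fifty EPR pairs per source, and $v$ refers to a whole register, so smaller tests remain preferable on present hardware. Like the earlier tests, ours rely on rule (2). They do not address real formulations that define composition or independence differently, whose status is under discussion \cite{hita,hw,kalarde}. Under the four rules, real players facing our games can asymptotically do no better than guess the sign of $i$ at each source.

\section*{Supplemental Material}

\emph{A. Proof of Eq.~(\ref{hide}).} The Clifford group acts transitively on lists of independent commuting Hermitian Pauli operators of a given length \cite{gottesman}, and hence on contexts. We may therefore take $\bQ=(Z_1,\dots,Z_t)$. Contexts containing $\bQ$ correspond to contexts on the other $n-t\ge2$ qubits. Put $D=2^{n-t}$. The part $u$ of $Q$ on those qubits is uniform over the $D^2-1$ nonidentity Pauli strings, and $Q\in L$ exactly when $u\in L$.

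Each context contains $D-1$ such strings, and each string lies in equally many contexts. Drawing $u$ and then $L\ni u$ is thus the same as drawing $L$ and then $u\in L$. This proves that the difference in Eq.~(\ref{hide}) has mean zero.

Let $(\mathcal Kf)(u)=\E_{L\ni u}f(L)$. With respect to the uniform measures, $\mathcal K^\dagger$ averages over $u\in L$, and both maps preserve means. The product $\mathcal K\mathcal K^\dagger$ is the transition matrix of the walk $u\to L\to u'$. The walk returns to $u$ with probability $1/(D-1)$. Otherwise, by transitivity, it is uniform over the other $D^2/2-2$ nonidentity strings that commute with $u$. Hence
\begin{equation*}
(\mathcal K\mathcal K^\dagger)_{uu'}=\frac{1+H_{uu'}+D\,\delta_{uu'}}{(D-1)(D+2)},
\end{equation*}
where $H_{uu'}=+1$ for commuting strings and $-1$ otherwise. The matrix $H$ is a submatrix of a $D^2\times D^2$ Hadamard matrix, so $\|H\|\le D$. The all-ones term annihilates functions of mean zero. On these functions,
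\begin{equation*}
\|\mathcal K\|^2\le\frac{2D}{(D-1)(D+2)}\le\frac2D .
\end{equation*}
Applying this to each component of $f-\E f$ gives Eq.~(\ref{hide}).

\medskip
\emph{B. Real models.} Let the sources and outer parties use Eq.~(\ref{flag}). The flags $r\in\{\pm\}^N$ are uniform. Bob may measure $\sum_rB^{(r)}_b\otimes\pi_{r_1}\otimes\dots\otimes\pi_{r_N}$, which is real whenever $B_b^{(-r)}=(B_b^{(r)})^*$.

For the dimension bound, take $N=2$ and let Bob's second system have dimension $d$. When the flags agree, the complex statistics are reproduced. When $r=(+,-)$, Charlie's outcome leaves that system in $\sigma^*$, where $\sigma\ge0$ is the unnormalized state of the complex strategy. Before measuring, Bob applies the approximate transposition channel $\mathcal T(\tau)=[\tau^T+(\tr\tau)1]/(d+1)$ \cite{buscemi}. It satisfies $\mathcal T(\sigma^*)\ge2\sigma/(d+1)$, because $(\tr\sigma)1\ge\sigma$. For $r=(-,+)$ he uses the conjugate POVM. Every real probability is then at least $\frac12+\frac1{d+1}$ times the complex one.

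For the necessity of Eq.~(\ref{threshold}), assume $\eta_Bv^N\le2^{1-N}$. Let $N_1$ be the number of systems that reach Bob intact in the noisy complex experiment, with $N_1=0$ if his detector fails. Let $N_2\ge N/2$ be the size of the larger class of equal flags. For $l>N/2$,
\begin{align*}
\Pr(N_1=l)&=\tbinom Nl\,\eta_Bv^l(1-v)^{N-l}\\
&\le\tbinom Nl\,2^{1-N}=\Pr(N_2=l).
\end{align*}
Indeed, $v^l(1-v)^{N-l}$ is at most $v^N$ if $v\ge1/2$, and at most $2^{-N}$ if $v<1/2$. So $N_2$ stochastically dominates $N_1$, and the two can be coupled with $N_1\le N_2$.

Given $N_2$, Bob draws $N_1$ and the status of his detector from this coupling. He keeps $N_1$ systems chosen uniformly from the larger class, breaking a tie with a fair coin, and replaces the others by maximally mixed states. If the detector is to work, he applies the complex POVM or its conjugate, according to the flag of that class. This rule satisfies the reality condition above. By permutation symmetry, the kept set is uniform given its size, as in the noisy experiment. The outcome of each remaining outer party is independent of the rest, with a distribution that does not depend on its flag. Outer losses are added locally. The noisy complex distribution is thus reproduced exactly.

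\medskip
\emph{C. Fixed Bell-state measurement.} Take $N=2$ and require all parties to answer. We use a basic game of the Mermin-Peres type \cite{mermin2,peres}. The 15 nonidentity two-qubit Pauli strings form 15 commuting triples $\ell=\{u,u',u''\}$, with $uu'=\sigma_\ell u''$ and $\sigma_\ell=\pm1$. The referee draws one of the 45 pairs $(\ell,u)$ with $u\in\ell$ uniformly. Alice assigns to the elements of $\ell$ signs $a(\cdot)$ with product $\sigma_\ell$. Charlie assigns a sign $c$ to $u$. Bob has no question. He announces signs $\chi(\cdot)$ for all 15 strings, with $\chi(u)\chi(u')=\chi(u'')$ whenever $uu'\propto u''$. The players pass if $a(u)c=\chi(u)$.

The full game has $n=6m$. Copy $t$ is placed on qubits $2t-1$ and $2t$, and all strings are conjugated by one uniform Clifford unitary $U$, which stays secret. Alice and Charlie receive independent uniform contexts containing their respective conjugated strings, and answer with eigenvalue assignments. Bob outputs an $n$-qubit Pauli string $b$. In each copy, $\chi(u)$ is the commutation sign of $b$ with the conjugated $u$. All copies must be passed.

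With $n$ EPR pairs per source, Bob's Bell-state measurements leave Alice and Charlie in $(b\otimes1)|\Phi\rangle$, where $|\Phi\rangle$ denotes $n$ EPR pairs. For every Pauli operator $Q$, this is an eigenvector of $Q\otimes Q^*$ whose eigenvalue is the commutation sign of $b$ and $Q$. If Alice measures her context and Charlie the complex conjugate of his, they always win. We show that real players obey
\begin{equation}
\wR\le\tfrac12+\tfrac12(1-\gamma)^m+60\cdot2^{-m},\qquad\gamma=5\times10^{-7}.
\label{fixed}
\end{equation}

We first prove the analogue of Eq.~(\ref{basic}), using a standard self-testing argument \cite{selftest}. After real dilation, Alice has reflections $A^\ell_u$ that commute within each triple and obey $A^\ell_uA^\ell_{u'}=\sigma_\ell A^\ell_{u''}$. Charlie has reflections $C_u$. Fix $\chi$ and a real vector $\phi$. Put $\tilde C_u=\chi(u)C_u$ and $\mu=\max_{u\in\ell}\|(A^\ell_u-\tilde C_u)\phi\|$, the maximum being over all 45 pairs. The passing operator satisfies $1-\Pi=\frac14\E(A^\ell_u-\tilde C_u)^2$, so $\mu^2\le180\langle\phi|1-\Pi|\phi\rangle$.

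On $\phi$, a product of $k$ operators $\tilde C$ differs by at most $k\mu$ from the reversed product of the corresponding operators $A$, for any choice of triples. Consider replacing adjacent factors $\tilde C_u\tilde C_{u'}$ by $\sigma_\ell\tilde C_{u''}$ in a product of at most six factors. Converting these factors and all those to their right into Alice's operators shows that the action on $\phi$ changes by at most $6\mu+5\mu=11\mu$. Exchanging two neighbours with commuting labels takes two such replacements.

Let $V_C=C_{XI}C_{YI}C_{ZI}$, which equals $\tilde C_{XI}\tilde C_{YI}\tilde C_{ZI}$, and let $V'=\tilde C_{IX}\tilde C_{IY}\tilde C_{IZ}$. Three exchanges and four further replacements give each of
\begin{align*}
V'V_C&\to\tilde C_{XX}\tilde C_{YY}\tilde C_{ZZ}\to-1,\\
V'V_C^T&\to\tilde C_{ZX}\tilde C_{YY}\tilde C_{XZ}\to+1 .
\end{align*}
Hence $\|(V_C+V_C^T)\phi\|\le220\mu$. Let $V_A=A_{XI}A_{YI}A_{ZI}$, with each factor taken from a fixed triple, and put $\Omega_+=V_AV_C$ and $\Omega_-=-V_AV_C^T$. Then $\|(1-\Omega_+)\phi\|\le3\mu$ and $\|(1-\Omega_-)\phi\|\le223\mu$. The positive operator $T=\frac18\sum_\pm(1+\Omega_\pm)^T(1+\Omega_\pm)$ does not depend on $\chi$, and
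\begin{align*}
\langle\phi|1-T|\phi\rangle&=\tfrac18\sum_\pm\|(1-\Omega_\pm)\phi\|^2\\
&\le6218\,\mu^2\le\gamma^{-1}\langle\phi|1-\Pi|\phi\rangle .
\end{align*}
Thus $\Pi\le1-\gamma+\gamma T$. Since $\Omega_++\Omega_-=V_A(V_C-V_C^T)$, every product $\xi$ of real source vectors has $\langle\xi|T|\xi\rangle=\frac12\|\xi\|^2$. When Bob may decline, we therefore have
\begin{equation*}
P_{\rm pass}\le(1-\gamma)P_{\rm ans}+\tfrac\gamma2\|\xi\|^2 .
\end{equation*}

The recursion is derived as in the main text, now fixing $U$ and the first $t$ tests. Alice's list has $2t$ generators and each copy adds two. Charlie's has $t$ and each copy adds one. For either party, $M_\ba$ includes the positive parts for all 15 possible new questions. In Eq.~(\ref{dom}), all POVM elements but the last are defined by conjugation with $M_\ba^{-1/2}$, and the last by completeness.

Applying Eq.~(\ref{hide}) once for each new generator, and using the triangle inequality, bounds $(\E_U\sum_\ba\|\Delta_\ba\psi\|^2)^{1/2}$ by $4\cdot2^{t-n/2}$ for each new question. There are at most $4^t$ values of $\ba$. The added weight $\sum_\ba\langle M_\ba-A_{\ba|\bQ}\rangle$ of either party therefore has root mean square at most $\delta'_t=60\cdot4^t\,2^{-n/2}$. The two added weights depend on the same $U$, so we use the Cauchy-Schwarz inequality in place of independence and obtain $\epsilon_t\le(1+\delta'_t)^2-1$. Equation~(\ref{rec}) becomes
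\begin{equation*}
p_{t+1}\le(1-\gamma)p_t+\gamma/2+\epsilon_t,\qquad p_0=1 .
\end{equation*}
Now $\sum_{t<m}\delta'_t\le20\cdot2^{-m}$. If this bound is at most one, then $\sum_t\epsilon_t\le60\cdot2^{-m}$ and iteration gives Eq.~(\ref{fixed}). Otherwise Eq.~(\ref{fixed}) is trivial.

\end{document}
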